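\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\So}{\mathbb S^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[The mean field problem with singular points on the nodal set]{Compactness and degree for the sign-changing mean field problem with singular points on the nodal set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
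We study the singular mean field equation on a closed surface with a sign-changing potential. We prove compactness of solutions outside an explicit discrete set of parameters, allowing the nodal lines to cross and to pass through conical points of any order. Away from the crossings the potential need only be $C^1$. We also compute the Leray--Schauder degree. The formula yields existence results and shows that new blow-up values do occur.
\end{abstract}

\maketitle

\section{Introduction}

A basic question in conformal geometry asks which functions $K$ on a closed surface $(\Sigma,g)$ are the Gaussian curvature of a conformal metric with conical singularities of given orders $\alpha_1,\dots,\alpha_m>-1$ at given points $p_1,\dots,p_m$; see \cite{KW,Tr}. Take $g$ of constant curvature and subtract from the conformal factor its singular part. One arrives at the mean field equation
\begin{equation}\tag*{$(*)_\lambda$}\label{MF}
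-\Delta_g u=\lambda\Big(\frac{We^u}{\int_\Sigma We^u}-\frac1{|\Sigma|}\Big),\qquad \int_\Sigma We^u>0,
\end{equation}
with $\lambda=4\pi(\chi(\Sigma)+\sum_j\alpha_j)$ and
\begin{equation}\label{WK}
W=Ke^{-h_m},\qquad h_m=4\pi\sum_{j=1}^m\alpha_jG(\cdot,p_j).
\end{equation}
Here $G$ is the Green function of $-\Delta_g$ with zero mean, so that $e^{-h_m}$ behaves like $d(\cdot,p_j)^{2\alpha_j}$ near $p_j$. The same equation governs self-dual vortices in gauge theories, where $\lambda$ is a free parameter. We consider arbitrary $\lambda>0$ and arbitrary smooth metrics.

For $K>0$ the blow-up of solutions is well understood \cite{BrM,LS,Li,BT,BaM}. Each blow-up point carries the mass $8\pi$, or $8\pi(1+\alpha_j)$ if it is $p_j$. Off the resulting discrete set of parameters, the degree was computed by Chen and Lin \cite{CL1,CL2}.

When $K$ changes sign, the equation gives no direct bound on $\int|W|e^u$, and concentration at zeros of $K$ is possible \cite{BGS,dPR}. Building on work of Chen and Li \cite{ChL1,ChL2}, De Marchis, L\'opez-Soriano and Ruiz \cite[Theorem 2.1]{DLR} proved compactness on every closed surface under two hypotheses:
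\begin{enumerate}[label=(H\arabic*)]
\item $K$ is a sign-changing $C^{2,\alpha}$ function and $\nabla K\ne0$ on $\Gamma=\{K=0\}$;
\item no conical point lies on $\Gamma$.
\end{enumerate}
Wu \cite{Wu} adapted their moving plane argument to conical points of positive order on $\Gamma$. In both papers the solutions are shown to be bounded above near $\Gamma$, so that the critical parameters are those of the positive case.

Here we remove (H2) for all orders, and we replace (H1) by the requirement that every zero of $K$ be an ordinary multiple point. This covers all $C^1$ functions with regular zero set and all $C^2$ Morse functions. In this generality solutions do blow up on $\Gamma$. We show that the mass at a point where $K$ vanishes to order $\ell$ and the conical order is $\alpha$ can only be
\[
4\pi(2+\ell+2\alpha).
\]
For a conical point on a regular nodal line there is an exact threshold: blow-up is impossible if $\alpha>-\frac12$, and it takes place if $\alpha<-\frac12$. Some restriction on the zeros is needed, since for a suitable fixed $K\in C^\infty$ every real number is a blow-up mass. Zeros at which the branches of $\Gamma$ are tangent or form cusps are not covered by our results.

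The main task is to bound $\int|W|e^u$. Near a regular zero we use a Pohozaev identity with a holomorphic vector field. Such fields were used for a boundary problem in \cite{LMR}. Ours is supported in a thin lens around an arc of $\Gamma$, which makes the estimate local. Near a singular zero, positive and negative mass could accumulate on more and more scales while cancelling each other. We exclude this by following the minimum of $u$ on concentric circles, and by a Liouville theorem on the cylinder proved with moving planes \cite{GNN}. For the weight $W=z_1$ in the plane, a Liouville theorem under a finite mass assumption is in \cite{MD}.

We then extend the Chen--Lin formula to these potentials. A point with $k$ positive sectors contributes a truncation of the polynomial $(1-x)^k$ to the generating function. We write the degree as a product of local series, by means of a small parameter and a steep Morse weight. Decompositions of this kind appear in \cite{AHWZ,HWZ}, and we give a complete proof in our setting. The local series are then identified through a nonexistence result on the sphere.

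Section~\ref{s2} contains the statements and some tools. Compactness is proved in Section~\ref{s3}. The degree is localized in Section~\ref{s4}, and the local series are computed in Section~\ref{s5}. Section~\ref{s6} completes the proofs.

\section{Notations, main results and preliminaries}\label{s2}

The surface $(\Sigma,g)$ is smooth, closed and connected. We write $\N_0=\N\cup\{0\}$ and $z=z_1+iz_2$, and $G$ also denotes the Green operator. Solutions are continuous functions satisfying the equation in distributions. Weak $H^1$ solutions are of this kind, by the Moser--Trudinger inequality. We pass to subsequences without relabelling.

Let $Q\subset\Sigma$ be finite, and fix an isothermal coordinate $z=e^{t+i\theta}$ centered at each $q\in Q$. A function $W\in C^1(\Sigma\setminus Q)$ is an \emph{admissible weight} if the following hold.
\begin{enumerate}[label=(A\arabic*)]
\item $\nabla W\neq0$ at every zero of $W$ in $\Sigma\setminus Q$.
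\item For each $q\in Q$ there are $\gamma_q>0$ and $\omega_q\in C^1(\So)$, all of whose zeros are simple, with the following property. If
\[
V(t,\theta)=|z|^{2-2\gamma_q}W(z),
\]
then $V-\omega_q$ and its gradient in $(t,\theta)$ tend to $0$ uniformly as $t\to-\infty$.
\end{enumerate}
For admissible weights with the same $Q$ and $\gamma_q$, we write $W_n\to W$ if the convergence holds in $C^1_{loc}(\Sigma\setminus Q)$ and, at each $q$, $V_n\to V$ in the uniform $C^1$ norm of a half-cylinder $\{t\le t_0\}$. We put $\gamma_a=1$ for $a\notin Q$, and
\[
\Sigma^+=\{a\in\Sigma\setminus Q:W(a)>0\},\qquad Q^+=\{q\in Q:\max\omega_q>0\},
\]
\[
\mathcal E=\Big\{n+\sum_{q\in J}\gamma_q:\ n\in\N_0,\ J\subset Q^+\Big\},\qquad \Lambda=8\pi\mathcal E\setminus\{0\}.
\]

\subsection{Main results}

\begin{theorem}\label{T1}
Let $W_n\to W$ be admissible weights, let $f_n$ be bounded in $L^p(\Sigma)$ for some $p>2$, and let
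\begin{equation}\label{eq}
-\Delta_gu_n=W_ne^{u_n}-f_n\quad\text{in }\Sigma.
\end{equation}
Then $\int_\Sigma|W_n|e^{u_n}$ is bounded, and along a subsequence one of the following holds:
\begin{enumerate}
\item $u_n$ converges uniformly;
\item $u_n\to-\infty$ uniformly;
\item there is a finite nonempty set $S\subset\Sigma^+\cup Q^+$ such that $u_n\to-\infty$ locally uniformly off $S$, $\int_\Sigma u_n\to-\infty$, and
\[
W_ne^{u_n}\weak\sum_{a\in S}8\pi\gamma_a\,\delta_a .
\]
In particular $\lim\int_\Sigma W_ne^{u_n}\in\Lambda$.
\end{enumerate}
\end{theorem}

To apply this to \eqref{WK}, call a zero $q$ of $K\in C^1(\Sigma)$ \emph{ordinary of order $\ell\geq1$} if $K$ is $C^\ell$ near $q$, its first nonzero Taylor polynomial $P$ at $q$ has degree $\ell$, and $\nabla P\ne0$ off the origin. Put $\ell=0$ if $K(q)\neq0$, and $\alpha=0$ if $q$ is not conical. Suppose that all zeros of $K$ are ordinary, and let $Q$ consist of the conical points and the zeros of order at least $2$. By Taylor's formula $W=Ke^{-h_m}$ is admissible, with
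\begin{equation}\label{gamma}
\gamma_q=1+\alpha+\ell/2
\end{equation}
and $\omega_q$ a positive multiple of $P|_{\So}$. Moreover $K_ne^{-h_m}\to W$ if $K_n\to K$ in $C^1(\Sigma)$ and, at each zero $q\in Q$, the functions $K_n$ vanish to order $\ell$ and converge in $C^\ell$ near $q$. A nondegenerate critical zero which is not conical has $\gamma_q=2$. Thus such zeros add nothing to the critical set of \cite{DLR}.

For regular zero sets we can say more.

\begin{theorem}\label{T2}
Let $K_n\to K$ in $C^1(\Sigma)$, with $\nabla K\ne0$ on $\Gamma$ and $K_n(p_j)=0$ whenever $p_j\in\Gamma$. Then Theorem~\ref{T1} applies to $W_n=K_ne^{-h_m}$, and $S$ contains no $p_j\in\Gamma$ with $\alpha_j>-\frac12$. Hence in case \textup{(3)} the limit of $\int_\Sigma W_ne^{u_n}$ belongs to
\[
\Lambda_K=\Big\{8\pi\Big(n+\sum_{j\in J}\gamma_j\Big):n\in\N_0,\ J\subset I\Big\}\setminus\{0\}.
\]
Here $I$ consists of the indices with $K(p_j)>0$, for which $\gamma_j=1+\alpha_j$, and of those with $K(p_j)=0$ and $\alpha_j<-\frac12$, for which $\gamma_j=\frac32+\alpha_j$.
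\end{theorem}

Under (H1) and (H2), $\Lambda_K$ is the critical set of \cite[Theorem 2.1]{DLR}, so that theorem is a special case.

If $u$ solves \ref{MF}, then $u+\log(\lambda/\int We^u)$ solves \eqref{eq} with $f=\lambda/|\Sigma|$. So for $\lambda\notin\Lambda$ the solutions with zero mean form a compact subset of $\{u\in C(\Sigma):\int We^u>0\}$. Let $d_\lambda$ be the Leray--Schauder degree of
\[
u\longmapsto u-\lambda\,G(We^u)\Big/\int_\Sigma We^u
\]
on this open set. For $q\in Q^+$, let $2k_q$ be the number of zeros of $\omega_q$, and put
\[
\Phi_q(x)=1-x^{\gamma_q}\quad\text{if }k_q=0,\qquad
\Phi_q(x)=\sum_{j=0}^{k_q}(-1)^j\binom{k_q}{j}x^{\min\{j,\gamma_q\}}\quad\text{if }k_q\ge1.
\]

\begin{theorem}\label{T3}
Let $W$ be admissible and positive somewhere, and expand
\begin{equation}\label{Z}
(1-x)^{\chi(\Sigma^+)}\prod_{q\in Q^+}\frac{\Phi_q(x)}{(1-x)^{k_q}}=\sum_{\mu\in\mathcal E}b_\mu x^\mu .
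\end{equation}
Then $d_\lambda=\sum_{8\pi\mu<\lambda}b_\mu$ for all $\lambda\in(0,\infty)\setminus\Lambda$. In particular \ref{MF} is solvable whenever this sum is nonzero.
\end{theorem}

For $K>0$ this is the formula of \cite{CL2}. In the setting of Theorem~\ref{T2}, the series \eqref{Z} is
\begin{equation}\label{ZK}
(1-x)^{\chi(\{K>0\})-|I|}\prod_{j\in I}(1-x^{\gamma_j}).
\end{equation}

\begin{corollary}\label{C}
If $\mu>0$ and $b_\mu\ne0$, there is an unbounded sequence of zero-mean solutions of $(*)_{\lambda_n}$ with $\lambda_n\to8\pi\mu$. This applies in particular to:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the value $4\pi(3+2\alpha_1)$, for every $K$ as in Theorem~\ref{T2} with a single conical point $p_1\in\Gamma$ of order $\alpha_1<-\frac12$;
\item every value in $\Lambda_K$, if $K$ is as in Theorem~\ref{T2} and positive somewhere, $\chi(\{K>0\})<|I|$, and the numbers $1$ and $\gamma_j$, $j\in I$, are rationally independent;
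\item the value $20\pi$, if there are no conical points and $K$ has exactly one critical zero, which is ordinary with $P=\re z^3$.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $K$ be as in Theorem~\ref{T2}, with $\{K>0\}$ a disc. If all the $m\geq1$ conical points lie in the disc, then
\[
d_\lambda=\binom{k+m-1}{k}>0\qquad\text{for }8\pi k<\lambda<8\pi\min\{k+1,\,1+\min_j\alpha_j\}.
\]
The existence results of \cite{DLR} treat a disc only for $k=1$ and $\alpha_j\le1$. If instead they all lie on $\Gamma$ and have the same order $\alpha<-\frac12$, then $d_\lambda=1-m$ for $4\pi(3+2\alpha)<\lambda<8\pi$. On the other hand, the variational results of \cite{DLR} include cases in which the degree vanishes, and we do not recover those.
\end{remark}

Our last result shows that neither the restriction on the zeros of $K$ nor the condition $K_n(p_j)=0$ can simply be dropped.

\begin{proposition}\label{P}
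\textup{(a)} There is a sign-changing $K\in C^\infty(\Sigma)$ with the following property. For every $\lambda\in\R$ there are solutions of $-\Delta_gu_n=Ke^{u_n}-f_n$ such that $f_n$ converges in $C^\infty$, $\max u_n\to+\infty$ and $\int_\Sigma Ke^{u_n}\to\lambda$.

\textup{(b)} Let $K$ be as in Theorem~\ref{T2}, with a single conical point $p_1\in\Gamma$ of order $\alpha\ne0$. Let $\lambda/8\pi$ lie strictly between $1$ and $\min\{2,1+\alpha\}$. Then for some constants $\tau_n\to0$, equation \ref{MF} with $W=(K+\tau_n)e^{-h_m}$ has an unbounded sequence of zero-mean solutions.
\end{proposition}

\subsection{Preliminaries}\label{ss:prel}

In an isothermal chart write $g=e^{2\varphi}|dz|^2$, and solve $\Delta\phi_n=e^{2\varphi}f_n$ with $\phi_n$ bounded in $W^{2,p}$. We may assume that $\phi_n$ converges in $C^1$. Replace $u_n$ by $u_n-\phi_n$ and $W_n$ by $e^{2\varphi+\phi_n}W_n$. The hypotheses on the weights are preserved, and \eqref{eq} becomes
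\begin{equation}\label{flat}
-\Delta u_n=W_ne^{u_n}=:\rho_n .
\end{equation}
We use this form in all local arguments. Its solutions are $C^2$ off $Q$. At $q\in Q$, continuity and scaled interior estimates give $|z||\nabla u_n|\to0$ as $z\to0$, for each fixed $n$.

For a density $\rho$ on a disc $B$, let $N\rho(z)=-\frac1{2\pi}\int_B\log|z-z'|\rho(z')\,dz'$. The Brezis--Merle inequality \cite{BrM} states that $e^{|N\rho|}$ is bounded in $L^s(B)$ if $\|\rho\|_{L^1}\le\delta<4\pi/s$. We also use Kato's inequality $\Delta\min\{u,0\}\le\mathbf 1_{\{u<0\}}\Delta u$, valid when $\Delta u\in L^1_{loc}$, and the weak Harnack inequality for nonnegative supersolutions \cite[Theorem 8.18]{GT}.

Let $-\Delta u=We^u=\rho$ near $\overline B$, and let $X=X_1+iX_2\in C^1_c(B)$. If $B\cap Q=\emptyset$, integration by parts gives
\begin{equation}\label{poh1}
\int\dv(WX)e^u=-\int\rho\,X\cdot\nabla u=-4\re\int u_z^2\,X_{\bar z}.
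\end{equation}
Write $u=N\rho+h$, with $h$ harmonic in $B$. Symmetrizing the middle term, as in \cite{OS}, we get
\begin{equation}\label{poh2}
\int\dv(WX)e^u=\frac1{4\pi}\iint_{B\times B}\frac{(X(z)-X(z'))\cdot(z-z')}{|z-z'|^2}\rho(z)\rho(z')-\int\rho\,X\cdot\nabla h .
\end{equation}
Identity \eqref{poh2} remains valid if $B\cap Q=\{q\}$ and $X(q)=0$, as one sees by removing a small disc around $q$.

For the fixed point index of compact maps and its properties (homotopy, excision, additivity, product, reduction and commutativity) we refer to \cite{GD}.

\section{Compactness of solutions}\label{s3}

We shall prove a local form of Theorem~\ref{T1}, which is also needed for the degree. Let $W_n\to W$ and $f_n$ be as in that theorem, and let $u_n$ solve \eqref{eq} in an open set $\Omega$. We assume that for some constants $c_n$
\begin{equation}\tag{L}\label{L}
\min\{u_n,0\}-c_n\quad\text{is bounded in }L^1_{loc}(\Omega).
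\end{equation}
Note that this forces $c_n\le C$.

\begin{proposition}\label{local}
Under \eqref{L}, $u_n-c_n$ and $W_ne^{u_n}$ are bounded in $L^1_{loc}(\Omega)$. Along a subsequence there is a set $S\subset\Sigma^+\cup Q^+$, locally finite in $\Omega$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $u_n-c_n\to u_\infty$ locally uniformly in $\Omega\setminus S$, and in $C^1_{loc}(\Omega\setminus(S\cup Q))$;
\item if $S\ne\emptyset$, then $c_n\to-\infty$ and $W_ne^{u_n}\weak\sum_{a\in S}8\pi\gamma_a\delta_a$;
\item at each $a\in S\setminus Q$, in an isothermal coordinate centered at $a$,
\[
\nabla\big(\log W+2\varphi+u_\infty+4\log|z|\big)(0)=0 .
\]
\end{enumerate}
\end{proposition}

Property (iii) is the usual location condition for bubbles; compare \cite{MW}. The heart of the proof is the following estimate.

\begin{proposition}\label{area}
Under \eqref{L}, every $a\in\Omega$ is the center of a coordinate disc $B$ on which
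\begin{equation}\label{A}
\int_B|z|^{2\gamma_a-2}e^{u_n}\le C .
\end{equation}
\end{proposition}

We first prove both propositions away from $Q$. That case uses only (A1) and $C^1_{loc}$ convergence of the weights. It therefore also applies on the flat cylinder, where we use it to treat the points of $Q$.

\begin{proof}[Proof of Proposition~\ref{area} for $a\notin Q$]
We drop the index $n$.

\emph{Step 1: discs without zeros.} Let $D$ be a disc of radius $r\le1$, contained in a fixed compact set, on which $|W|\ge r$. We claim that
\begin{equation}\label{whit}
\int_{\frac12D}e^u\le Cr^{-3},\qquad \int_{\frac12D}|u-c|\le C,\qquad\int_{\frac12D}|\rho|\le Cr^{-2}.
\end{equation}
This is a scaled variant of \cite[Lemma 3.4]{DLR}. Take a cutoff $\phi\in C_c^\infty(D)$, equal to $1$ on $\frac12D$, with $|\Delta\phi^3|\le Cr^{-2}\phi$. Put $Y=\int e^u\phi^3$. Since $W$ has one sign on $D$, \eqref{L} gives
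\[
rY\le\int|\rho|\phi^3=\Big|\int(u-c)\Delta\phi^3\Big|\le Cr^{-2}\Big(1+\int u^+\phi\Big).
\]
As $u^+\le3e^{u/3}$, we have $\int u^+\phi\le Cr^{4/3}Y^{1/3}$. Hence $r^3Y\le C$ and $\int u^+\phi\le C$, and \eqref{whit} follows. This settles the case $W(a)\neq0$.

Next, for complex $\psi\in C_c^1(\frac14D)$ we have
\begin{equation}\label{quad}
\Big|\int u_z^2\,\psi\Big|\le C\,r\|\nabla\psi\|_\infty\Big(r^{-2}\int_{\frac12D}|u-c|+\int_{\frac12D}|\rho|\Big)^2\le Cr^{-3}\|\nabla\psi\|_\infty .
\end{equation}
To prove the first inequality, scale to $r=1$ and write $u-c=N\rho+h$ on $\frac12D$. The terms containing the harmonic function $h$ are controlled by interior estimates and by $\|\nabla N\rho\|_{L^1}\le C\|\rho\|_{L^1}$. The remaining term equals
\[
\frac1{16\pi^2}\iint\frac{\Psi(z')-\Psi(z'')}{z'-z''}\rho(z')\rho(z''),\qquad \Psi(z')=\int\frac{\psi(z)}{z-z'}\,dz_1dz_2,
\]
and $\Psi$ is Lipschitz with constant $C\|\nabla\psi\|_\infty$.

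\emph{Step 2: a regular zero.} Let $\eta>0$ be a small absolute constant. Choose two zeros of $W_n$ close to $a$, symmetrically placed along the tangent direction of the nodal line and converging as $n\to\infty$. Send them to $\pm1$ by a similarity, and add a bounded constant to $u$. We can thus arrange that $a\in B_{\eta/4}$ and
\[
W(\pm1)=0,\qquad |\nabla W-(0,1)|\le\eta/10\quad\text{in }B_2 .
\]
For $|z_1|<1$ put $s=1-z_1^2$. In the lens $\{|z_2|\le2\eta s\}$ we then have $|W-z_2|\le\eta s/5$ and $1-z^2=s(1+O(\eta))$. Therefore the holomorphic field $X^0=i(1-z^2)^6$ satisfies
\[
\dv(WX^0)=s^6(1+O(\eta))\ge s^6/2\quad\text{in the lens}.
\]
Let $\zeta=\zeta_0(z_2/\eta s)$, where $\zeta_0$ is a cutoff equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. The field $X=\zeta X^0$, extended by zero, is in $C^1_c(B_2)$. The gradient of $\zeta$ is supported in $E=\{\eta s\le|z_2|\le2\eta s\}$, and $|\nabla^j\zeta|\le Cs^{-j}$.

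Cover $E$ by discs $\frac14D_j$, where $D_j$ is centered in $E$ and has radius $r_j=\eta s/10$, with $s$ evaluated at the center. We can do so with a bounded number of radii $r_j$ in each dyadic interval. On $D_j$ we have $|W|\ge r_j$. Take a subordinate partition of unity with $|\nabla\phi_j|\le C/r_j$. Then $\psi_j=\phi_jX^0\zeta_{\bar z}$ satisfies $|\nabla\psi_j|\le Cr_j^4$. By \eqref{poh1}, \eqref{whit} and \eqref{quad},
\[
\frac12\int\zeta s^6e^u\le C\int_Es^5|\rho|+4\sum_j\Big|\int u_z^2\psi_j\Big|\le C\sum_j(r_j^3+r_j)\le C .
\]
Since $\zeta s^6\geq\frac12$ in $B_{\eta/2}$, the proof is complete.
\end{proof}

Suppose that \eqref{A} holds at $a$, and write $\gamma=\gamma_a$. Then $\rho_n$ and $u_n^+$ are bounded in $L^1(B)$, and hence so is $u_n-c_n$. We may assume that $u_n-c_n\to u_\infty$ in $L^1_{loc}(B)$, $\rho_n\weak\sigma$ and $|\rho_n|\weak\nu$. Put $\beta=\sigma(\{a\})$. Since $-\Delta u_\infty=\sigma$, the mean of $u_\infty$ on the circle $|z|=r$ satisfies
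\begin{equation}\label{mean}
\bar u_\infty(r)=\Big(-\frac\beta{2\pi}+o(1)\Big)\log r\quad\text{as }r\to0 .
\end{equation}

\begin{lemma}\label{conc}
Assume \eqref{A}. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $\nu(\{a\})=0$, then $u_n-c_n$ is precompact in $C^0$ near $a$, and in $C^1$ if $a\notin Q$;
\item $\beta\in\{0,8\pi\gamma\}$;
\item if $\beta\ne0$, then $c_n\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) On a small disc write $u_n-c_n=N\rho_n+h_n$. The harmonic functions $h_n$ are locally bounded, $c_n\le C$, and $W_n$ is bounded in some $L^s$ with $s>1$. By the Brezis--Merle inequality, $\rho_n$ is bounded in $L^{s'}$ near $a$ for some $s'>1$. Elliptic estimates give the conclusion.

(b) Use \eqref{poh2} with $X=\phi(z/r)z$, where $\phi=1$ on $B_1$ and $\phi=0$ off $B_2$. Let $n\to\infty$ and then $r\to0$. We have
\[
2W_n+z\cdot\nabla W_n=2\gamma W_n+o(1)|z|^{2\gamma-2}\quad\text{in }B_{2r},
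\]
and $\nu(\overline{B_{2r}}\setminus B_r)\to0$. So by \eqref{A} the left-hand side tends to $2\gamma\beta$. The term containing $h$ is $O(r)$. The kernel equals $1$ on $B_r\times B_r$, and it is bounded by $C\min\{1,r/\max(|z|,|z'|)\}$ everywhere. Since $\int_{B\setminus\{0\}}\min\{1,r/|z|\}\,d\nu\to0$, the double integral tends to $\beta^2$. Thus $2\gamma\beta=\beta^2/4\pi$.

(c) If $c_n$ is bounded along a subsequence, Fatou's lemma gives $|z|^{2\gamma-2}e^{u_\infty}\in L^1(B)$. By Jensen's inequality this contradicts \eqref{mean} with $\beta=8\pi\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local} when $\Omega\cap Q=\emptyset$]
Let $S$ be the set of atoms of $\nu$. If $W(a)=0$, then \eqref{A} gives $\nu(B_r)\le Cr$, so $a\notin S$. If $W(a)\ne0$, then $\nu(\{a\})=|\beta|$ and $\beta W(a)\geq0$. Lemma~\ref{conc} now gives $S\subset\Sigma^+$, with mass $8\pi$ at each point, as well as (i) and (ii).

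For (iii), use \eqref{poh2} on a disc meeting $S$ only at $a$, with $X$ equal to a constant vector $e$ near $a$. The kernel vanishes near $(a,a)$. In the limit we get $e\cdot\nabla\log W(a)=-e\cdot\nabla h(a)$, where $u_\infty=-4\log|z|+h$. Undoing the reduction to \eqref{flat} gives (iii).
\end{proof}

We now consider a point of $Q$. For a solution of $-\Delta w=Ve^w$ on a cylinder, put
\begin{equation}\label{H}
H(t)=\int_{\So}\Big(\frac12w_t^2-\frac12w_\theta^2+Ve^w\Big)d\theta,\qquad\text{so that}\qquad H'(t)=\int_{\So}V_t\,e^w\,d\theta .
\end{equation}
The following Liouville theorem assumes no bound on the mass.

\begin{lemma}\label{liou}
Let $\omega\in C^1(\So)$ have only simple zeros, and let $-\Delta w=\omega(\theta)e^w$ on $\R\times\So$. Put $y(t)=\min_\theta w(t,\theta)$. Suppose that $w_t\ge\gamma>0$ for $t\le s$, and that
\[
-2\log(1+|t|)-C\le y(t)\le C\quad\text{for }t\ge s .
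\]
Then the constant $H$ is nonpositive.
\end{lemma}

\begin{proof}
For $t<\tau$ let $\zeta_\tau(t,\theta)=w(2\tau-t,\theta)-w(t,\theta)$. It solves a linear equation $\Delta\zeta_\tau+c_\tau\zeta_\tau=0$ with $c_\tau$ locally bounded. Since $w\le\gamma t+C$ for $t\le s$, we have $\zeta_\tau\to+\infty$ as $t\to-\infty$, locally uniformly in $\tau$.

If $\tau$ is very negative, then $\zeta_\tau>0$. Indeed, put $t'=2\tau-t$. For $t'\le s$ this follows from monotonicity. For $t'\ge s$ it follows from
\[
\zeta_\tau\ge-2\log(1+|t'|)+\gamma t'-2\gamma\tau-C .
\]
Whenever $\zeta_\tau\ge0$, the strong maximum principle and Hopf's lemma give $\zeta_\tau>0$ and $w_t(\tau,\cdot)>0$. So the set of such $\tau$ is open and closed, and $w_t>0$ everywhere.

In particular $y$ is bounded for $t\ge0$. By the Kato and weak Harnack inequalities, the translates $w(\cdot+n,\cdot)$ satisfy \eqref{L} with $c_n=0$. By the case of Proposition~\ref{local} already proved, a subsequence converges in $C^1_{loc}$. By monotonicity the limit is a function $v(\theta)$, and $-v''=\omega e^v$. Hence $\int\omega e^v=0$ and $H=-\frac12\int(v')^2\le0$.
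\end{proof}

\begin{proof}[Proof of Proposition~\ref{area} for $a=q\in Q$]
Write $\gamma=\gamma_q$ and $\omega=\omega_q$. Apply Proposition~\ref{local} in a punctured disc. We can choose $T\ll0$ so that $u_n-c_n$ is bounded in $C^1$ near the circle $|z|=e^T$. In particular the integral of $\rho_n$ over the enclosed disc is bounded. If $\omega$ has no zeros, this is already \eqref{A}. So assume that $\omega$ changes sign. The function $w_n=u_n+2\gamma t$ satisfies
\[
-\Delta w_n=V_ne^{w_n},\qquad |V_n|\le\kappa,
\]
and $w_n=2\gamma t+O(1)$, $\nabla w_n\to(2\gamma,0)$ as $t\to-\infty$, for each fixed $n$. We must bound $\int_{-\infty}^T\int_{\So}e^{w_n}$.

\emph{Step 1: the minimum on circles.} Let $y_n(t)=\min_\theta w_n(t,\theta)$. We have $V_n\le-c<0$ on a fixed strip $\{t\le T+1,\ |\theta-\theta_0|\le c\}$. Comparison with $\log\big(8c/(c^2-|\cdot|^2)^2\big)$ on discs of radius $c$ gives $y_n\le C$ for $t\le T$.

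The function $y_n$ is locally semiconcave, and $w_{n,\theta\theta}\ge0$ at a minimum point. Therefore $y_n''\le\kappa e^{y_n}$ in distributions. It follows that
\[
P_n=\tfrac12(y_n')^2-\kappa e^{y_n}
\]
is nondecreasing while $y_n'<0$ and nonincreasing while $y_n'>0$. Also, $y_n'$ has no upward jumps. So if $P_n(s)=b^2/2$ with $b>0$, then
\begin{equation}\label{escape}
y_n'(s)<0\ \Longrightarrow\ y_n'\le-b\text{ on }(s,T),\qquad
y_n'(s)>0\ \Longrightarrow\ y_n'\ge b\text{ on }(-\infty,s).
\end{equation}
In the first case $b\le C$, by the bound near $t=T$. In the second case $b\le2\gamma$. Hence $|y_n'|\le C$ on $(-\infty,T]$.

\emph{Step 2: estimates at each scale.} Let $s_n\to-\infty$. Then $V_n(\cdot+s_n,\cdot)\to\omega$ in $C^1_{loc}(\R\times\So)$. The function $\min\{w_n(\cdot+s_n,\cdot),0\}-y_n(s_n)$ has Laplacian at most $\kappa$. It is locally bounded below by Step 1, and it is nonpositive somewhere on $\{t=0\}$. By the weak Harnack inequality, the translates $w_n(\cdot+s_n,\cdot)$ satisfy \eqref{L} with the constants $y_n(s_n)$.

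So Proposition~\ref{local} applies to them. It also applies to $w_n$ itself on bounded ranges of $t$. Arguing by contradiction, we find $\delta,C>0$ such that for large $n$ and all $t\le T$
\begin{equation}\label{neg}
w_n\le y_n+C\ \text{ wherever }V_n\le\delta,\qquad\Big|\int_{\So}\partial_tw_n\,d\theta\Big|\le C .
\end{equation}
The first bound holds because blow-up points lie where the limit weight is positive. The second holds because the circular mean of $w_n(\cdot+s_n,\cdot)-y_n(s_n)$ and its second derivative are bounded in $L^1_{loc}$.

The second bound says that $\int_{-\infty}^t\int_{\So}V_ne^{w_n}$ is bounded. Since $\delta\le V_n+(\kappa+\delta)\mathbf 1_{\{V_n\le\delta\}}$, we obtain
\begin{equation}\label{red}
\int_{-\infty}^t\int_{\So}e^{w_n}\le C\Big(1+\int_{-\infty}^te^{y_n}\Big)\qquad\text{for }t\le T.
\end{equation}
It remains to bound $\int_{-\infty}^Te^{y_n}$. Suppose that it tends to infinity, and define $t_n$ by
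\[
\int_{-\infty}^{t_n}e^{y_n}=1 .
\]
Then $t_n\to-\infty$. For each fixed $L$ we have, uniformly on $(-\infty,t_n+L]$,
\begin{equation}\label{two}
H_n=4\pi\gamma^2+o(1),\qquad y_n'\ge-\sqrt{2\kappa}\,e^{y_n/2}-o(1).
\end{equation}
The first relation follows from \eqref{H} and \eqref{red}, because $H_n(-\infty)=4\pi\gamma^2$ and $\partial_tV_n\to0$ uniformly in this range. If the second failed, the first case of \eqref{escape} would occur at some $s\le t_n+L$, with $b$ bounded away from $0$. Then $\int_{-\infty}^Te^{y_n}\le1+CL+C/b$, contrary to our assumption.

\emph{Step 3: low circles.} We claim that there is $R$ such that, for large $n$,
\begin{equation}\label{low}
s\le t_n,\quad y_n(s)\le-R\quad\Longrightarrow\quad\partial_tw_n(s,\cdot)\ge\gamma .
\end{equation}
Otherwise the conclusion fails at some $s_n\le t_n$ with $y_n(s_n)\to-\infty$. By Step 2, $w_n(\cdot+s_n,\cdot)-y_n(s_n)$ converges in $C^1_{loc}$, off a locally finite set $S$, to a function $h$ with
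\[
-\Delta h=8\pi\sum_{a\in S}\delta_a,\qquad h\ge-C|t| .
\]
The slope of the circular mean of $h$ is bounded by \eqref{neg}, and it drops by $4$ at each point of $S$. So $S$ is finite. By B\^ocher's theorem, $h-a_\pm t$ has a finite limit and $\nabla h\to(a_\pm,0)$ as $t\to\pm\infty$, where $a_-=a_++4|S|$.

The first relation in \eqref{two} gives $a_\pm^2=4\gamma^2$. The second gives $h\ge0$ for $t\ge0$, so $a_+\ge0$. Therefore $a_+=a_-=2\gamma$, the set $S$ is empty, and $h-2\gamma t$ is constant. Thus $\partial_tw_n(s_n,\cdot)\to2\gamma$ uniformly, a contradiction.

\emph{Step 4: conclusion.} We may assume that $e^{-R}<\gamma$. If $y_n(s)\le-R$ for some $s\le t_n$, then \eqref{low} and a continuity argument give $\partial_tw_n\ge\gamma$ for all $t\le s$. In that case $\int_{-\infty}^se^{y_n}\le e^{-R}/\gamma<1$. Hence $y_n(t_n)>-R$.

By Step 2, $w_n(\cdot+t_n,\cdot)$ converges in $C^1_{loc}$ to a solution of $-\Delta w=\omega e^w$ on $\R\times\So$. Its minimum function $y$ is bounded above and satisfies $\int_{-\infty}^0e^y\le1$. So $y(s)<-R$ for some $s<0$, and then $w_t\ge\gamma$ for $t\le s$. By \eqref{two}, $e^{-y/2}$ has derivative at most $\sqrt{\kappa/2}$, which gives $y(t)\ge-2\log(1+|t|)-C$ for $t\ge s$. Lemma~\ref{liou} yields $H\le0$, whereas $H=4\pi\gamma^2$ by \eqref{two}. This contradiction proves \eqref{A}.
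\end{proof}

\begin{proof}[Proof of Proposition~\ref{local}]
Lemma~\ref{conc} now applies at each $q\in Q$. It remains to show that $\beta=0$ implies $\nu(\{q\})=0$. Together with Lemma~\ref{conc}(b), this also shows that $q\notin S$ when $\omega_q<0$.

The implication is clear if $\omega_q$ has no zeros. Otherwise we use the notation of the previous proof. Let $\beta=0$ and fix $s_2\ll0$. Off a locally finite set of values of $t$, the functions $y_n-c_n$ converge to $\min_\theta u_\infty+2\gamma t$. They are uniformly Lipschitz, and so they converge locally uniformly. By \eqref{mean} the limit is at most $\frac32\gamma t$ for $t\le s_2$.

Choose $s_1<s_2$ so negative that the limit has average slope greater than $\gamma$ on $[s_1,s_2]$. For large $n$ there is then $s\in[s_1,s_2]$ with
\[
y_n'(s)\ge\gamma,\qquad y_n(s)\le C+\tfrac32\gamma s_2 .
\]
If $s_2$ is negative enough, \eqref{escape} gives $y_n'\ge\gamma/2$ on $(-\infty,s)$. By \eqref{neg}, the negative part of $\rho_n$ has integral at most $Ce^{3\gamma s_2/2}$ on $\{|z|<e^{s_1}\}$. Since $s_2$ is arbitrary, the negative parts do not concentrate at $q$. Hence $\nu(\{q\})=\beta=0$.
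\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We verify \eqref{L} as in \cite[Lemma 3.3]{DLR}. By Kato's inequality, $\Delta_g\min\{u_n,0\}\le|W_n|+|f_n|$. The left-hand side has total mass zero, so it is bounded as a measure. Green's formula gives \eqref{L} on $\Sigma$, with $c_n$ the mean of $\min\{u_n,0\}$. Now apply Proposition~\ref{local}. If $S\neq\emptyset$ we obtain (3). If $S=\emptyset$ we obtain (1) or (2), according to whether $c_n$ converges or tends to $-\infty$.
\end{proof}

\section{Localization of the degree}\label{s4}

From now on $W$ is admissible and positive somewhere, and $p>1$ is such that $W\in L^p(\Sigma)$. We write $M(\rho)=\int\rho$ and consider the compact maps
\[
T_\eps:L^p(\Sigma)\to L^p(\Sigma),\qquad T_\eps\rho=\eps We^{G\rho}.
\]

\subsection{A problem with a small parameter}

If $\rho=T_\eps\rho$, then $v=G\rho+\log\eps$ has mean $\log\eps$ and solves \eqref{eq} with $f=M(\rho)/|\Sigma|$. The masses of the fixed points are bounded below, by an argument from \cite{KW}. Indeed, if $c=-f>0$, then $(c-\Delta_g)e^{-v}\le-W$, so $(c-\Delta_g)^{-1}W<0$. This is impossible for large $c$, because $c(c-\Delta_g)^{-1}W\to W$ in $L^1$.

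Theorem~\ref{T1} therefore gives two facts about the fixed points with $M\le\lambda$. The pairs $(\rho,\eps)$ with $\eps\ge\eps_0>0$ form a compact set. As $\eps\to0$, the masses accumulate only on $8\pi\mathcal E$. For $\mu\in\mathcal E$ and small $\eps$, let $B_\mu$ be the index of the set of fixed points of $T_\eps$ with mass close to $8\pi\mu$. Put
\[
Z(x)=\sum_\mu B_\mu x^\mu .
\]
Formal series with a locally finite set of nonnegative exponents form a ring, in which the series with constant term $1$ are invertible.

\begin{lemma}\label{sum}
For $\lambda\in(0,\infty)\setminus\Lambda$ we have $d_\lambda=\sum_{8\pi\mu<\lambda}B_\mu$.
\end{lemma}

\begin{proof}
Let $F(\rho,s)=\rho-T_{e^s}\rho$, and let $s(\rho)=\log(\lambda/\int We^{G\rho})$ where the integral is positive. By commutativity and the product property, $d_\lambda$ is the degree of $(F,s-s(\rho))$ in the corresponding open subset of $L^p\times\R$. On $\{F=0\}$ we have $s-s(\rho)=\log(M/\lambda)$. So by a linear homotopy, $d_\lambda$ is the degree of $(F,M-\lambda)$.

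Fix $s_0\ll0$, so that $F$ has no zero with $M=\lambda$ and $s\le s_0$. On the open set $\{s-s_0>M-\lambda\}$ consider
\[
\big(F,\ (1-\tau)(M-\lambda)+\tau(s-s_0)\big),\qquad0\le\tau\le1 .
\]
Its zeros in the closure satisfy $M\le\lambda$ and $s\ge s_0$, so they form a compact set. A zero on the boundary would have $M=\lambda$ and $s=s_0$, which is excluded. At $\tau=1$ the degree is the index of $T_{e^{s_0}}$ on $\{M<\lambda\}$.
\end{proof}

By Theorem~\ref{T1}, $d_\lambda$ is constant along continuous paths of admissible weights. By Lemma~\ref{sum}, so is $Z$. Admissibility is an open condition. A small perturbation changes neither $\chi(\Sigma^+)$ nor $Q^+$ nor the numbers $k_q$. After cutting off $V-\omega_q$ and mollifying, we may therefore assume that $W$ is smooth off $Q$ and that
\[
W=|z|^{2\gamma_q-2}\omega_q(\theta)\quad\text{near each }q\in Q.
\]

\subsection{The product formula}

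Choose $\psi=\varrho W$, where $\varrho$ is smooth and positive on $\Sigma\setminus Q$ and equals $|z|^{4-2\gamma_q}$ near $q$. Then $\psi=|z|^2\omega_q$ near $q$, and $\nabla\psi$ is Lipschitz on $\Sigma$. The map $\psi:\Sigma^+\to(0,\infty)$ is proper and has no critical points near $\partial\Sigma^+$.

We modify $\varrho$ on a compact subset of $\Sigma^+$ so that $\psi$ has finitely many critical points in $\Sigma^+$, and equals a constant plus $\pm z_1^2\pm z_2^2$ in an isothermal coordinate around each of them. If there are $n_0$ minima, $n_1$ saddles and $n_2$ maxima, then
\begin{equation}\label{morse}
n_0-n_1+n_2=\chi(\Sigma^+).
\end{equation}
Since $|\nabla\psi||\nabla\log\varrho|$ is bounded, we also have
\begin{equation}\label{inward}
\nabla\psi\cdot\nabla\log W=\frac{|\nabla\psi|^2}{\psi}-\nabla\psi\cdot\nabla\log\varrho\ge-C\quad\text{on }\Sigma^+ .
\end{equation}

Let $\mathcal C$ consist of these critical points and the points of $Q^+$. After rescaling the coordinates and multiplying $\psi$ by a constant, we may assume that the unit discs $U_a$, $a\in\mathcal C$, have disjoint closures and that the normal forms above hold on them, up to constant factors in $W$. Let $U$, $U'$, $U''$ be the unions of the concentric discs of radii $1$, $\frac12$, $\frac14$. To each $a\in\mathcal C$ we attach the model map on the unit disc
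\[
T^a\rho=\eps\,W_ae^{A\psi_a}e^{N\rho},\qquad
(W_a,\psi_a)=\begin{cases}(1,\ \pm z_1^2\pm z_2^2),&a\notin Q,\\ (|z|^{2\gamma_a-2}\omega_a,\ |z|^2\omega_a),&a\in Q^+,\end{cases}
\]
where $A$ is a large parameter.

The weights $W$ and $We^{A\psi}$ have the same series $Z$. We connect the map $T_\eps$ for $We^{A\psi}$ to the product of the models by two homotopies, with $0\le\tau\le1$:
\begin{align*}
\rho&\longmapsto\eps\,(1-\tau\mathbf 1_{\Sigma\setminus U})\,We^{A\psi}e^{G\rho}&&\text{on }L^p(\Sigma),\\
\rho&\longmapsto\eps\,e^{-\tau\xi}\,We^{A\psi}e^{(1-\tau)G\rho+\tau N\rho}&&\text{on }L^p(U).
\end{align*}
Here $N$ acts on each disc separately, on the measure $\rho\,dV_g$. The smooth function $\xi$ is defined by $e^{-\xi}We^{A\psi}dV_g=W_ae^{A\psi_a}dz_1dz_2$ on $U_a$, and its gradient does not depend on $A$. At $\tau=1$ the first map takes values in $L^p(U)$, so the reduction property joins the two homotopies.

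In each case write $u=\mathcal G\rho$ for the potential in the exponent. Fix $\mu\in\mathcal E$, and $\eta>0$ so small that $8\pi\mu$ is the only point of $8\pi\mathcal E$ within distance $\eta$. Put
\[
\mathcal O=\Big\{\rho:\ |M(\rho)-8\pi\mu|<\eta,\quad\|u\|_{L^1}<R,\quad\sup_{\text{outside }U'}|u|<R\Big\}.
\]
The norms are taken on $\Sigma$ in the first homotopy and on $U$ in the second.

\begin{lemma}\label{confine}
Choose $A$ large, then $R$ large, then $\eps$ small. Along both homotopies, the fixed points in $\overline{\mathcal O}$ form a compact set and lie in $\mathcal O$. At the start, $\mathcal O$ contains all the fixed points with mass close to $8\pi\mu$. The first assertion also holds for each model map separately. The choices are uniform for large $A$ in compact intervals.
\end{lemma}

\begin{proof}
For a fixed point, $u+\log\eps$ solves \eqref{eq} in $U$, with a bounded constant $f$. On $\overline{\mathcal O}$, condition \eqref{L} holds with $c=\log\eps$. For fixed $\eps$, Proposition~\ref{local} and the bound outside $U'$ give compactness.

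Now let $\eps_n\to0$ and $\tau_n\to\tau$, and let $\rho_n\in\overline{\mathcal O}$ be fixed points. Outside $U'$ we have $\rho_n\to0$ in $L^p$. Thus
\[
\rho_n\weak\sigma=\sum_{a\in S}8\pi\gamma_a\delta_a,\qquad\sum_{a\in S}\gamma_a=\mu,\qquad u_n\to\mathcal G\sigma\ \text{ in }L^1 .
\]
At the start of the first homotopy the same holds without the constraints involving $R$, by Proposition~\ref{local} on $\Sigma$.

The kernel of $\mathcal G$ is symmetric, and in a chart it is $-\frac1{2\pi}\log|z-z'|$ plus a smooth function. So Proposition~\ref{local}(iii) gives, at each $a\in S\setminus Q$,
\begin{equation}\label{bal}
\nabla\log W(a)+A\nabla\psi(a)+8\pi\sum_{a'\in S\setminus\{a\}}\gamma_{a'}\nabla_1\mathcal G(a,a')=O(1),
\end{equation}
with a bound independent of $A$, $R$ and $\tau$. Take the scalar product with $\nabla\psi(a)$ and sum over $a\in S\setminus Q$. Because $\nabla\psi$ is Lipschitz, the expressions
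\[
\nabla\psi(a)\cdot\nabla_1\mathcal G(a,a')+\nabla\psi(a')\cdot\nabla_1\mathcal G(a',a)
\]
are uniformly bounded. This also controls the terms with $a'\in Q$, where $\nabla\psi(a')=0$. By \eqref{inward},
\[
A\sum_{a\in S\setminus Q}|\nabla\psi(a)|^2\le C(\mu).
\]
On $\overline{\Sigma^+}\setminus U''$ the function $|\nabla\psi|$ has a positive lower bound. So $S\subset U''$ if $A$ is large. Then $u_n\to\mathcal G\sigma$ uniformly outside $U'$. The two norms of $\mathcal G\sigma$ in the definition of $\mathcal O$ are bounded in terms of $\mu$. Taking $R$ larger than this bound, we get $\rho_n\in\mathcal O$ for large $n$. The proof for a single model is the same.
\end{proof}

Let $B^a_\mu$ be the index of $T^a$ on its set $\mathcal O$, and put $L_a(x)=\sum B^a_\mu x^\mu$. By Lemma~\ref{confine} and its proof, this series does not depend on $A$, $R$, $\eps$. Hence it depends only on the model. We obtain series $L_{\min}$, $L_{\rm sad}$, $L_{\max}$ for the three kinds of critical points, and a series $L_{\gamma,\omega}$ for a point of $Q^+$. By definition $L_{\min}=L_{1,1}$.

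For small $\eps$, the proof of Lemma~\ref{confine} also identifies the fixed points of the product map in $\mathcal O$. They are exactly the tuples of model fixed points in the corresponding sets, with masses close to $8\pi\mu_a$ and $\sum\mu_a=\mu$. Additivity and the product property give
\begin{equation}\label{prod}
Z=L_{\min}^{n_0}\,L_{\rm sad}^{n_1}\,L_{\max}^{n_2}\prod_{q\in Q^+}L_{\gamma_q,\omega_q}.
\end{equation}

\section{Computation of the local series}\label{s5}

\begin{lemma}\label{first}
Each local series has constant term $1$, and $L_{\gamma,\omega}$ has no terms with exponent in $(0,\gamma)$. Moreover $L_{\min}=L_{\max}=L_{\rm sad}^{-1}$.
\end{lemma}

\begin{proof}
If $\mu=0$, the fixed points tend to $0$ in $L^p$ as $\eps\to0$. On the unit ball $T^a$ is a contraction for small $\eps$, so the index is $1$.

Let $0<\mu<\gamma$, and suppose that the model has fixed points in $\mathcal O$ for a sequence $\eps\to0$. Then $S$ consists of $\mu$ points $a_i\ne0$ at which $\psi_a>0$. By Proposition~\ref{local}(iii),
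\[
\nabla\log W_a(a_i)+A\nabla\psi_a(a_i)=4\sum_{j\ne i}\frac{a_i-a_j}{|a_i-a_j|^2}.
\]
Multiplying by $a_i$ and summing, we get $\mu(2\gamma-2)+2A\sum_i\psi_a(a_i)=2\mu(\mu-1)$. Hence $\mu>\gamma$, a contradiction.

Finally, $Z$ does not depend on $\psi$. We can modify $\psi$ by creating a minimum and a saddle, or a maximum and a saddle. Comparing the resulting formulas \eqref{prod} gives $L_{\min}L_{\rm sad}=L_{\max}L_{\rm sad}=1$.
\end{proof}

Write $L=L_{\min}$. By \eqref{morse} and \eqref{prod},
\begin{equation}\label{prod2}
Z=L^{\chi(\Sigma^+)}\prod_{q\in Q^+}L_{\gamma_q,\omega_q}.
\end{equation}

\begin{proposition}\label{factors}
We have $L=1-x$ and $L_{\gamma_q,\omega_q}=\Phi_q/(1-x)^{k_q}$.
\end{proposition}

\begin{proof}
Let $\omega$ be smooth and positive somewhere, with $2k$ zeros, all simple. Let $\gamma'>\gamma>0$. On the round sphere, with metric $4(1+|z|^2)^{-2}|dz|^2$, consider
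\[
W=|z|^{2\gamma-2}\omega(\theta)(1+|z|^2)^{2-\gamma-\gamma'},\qquad\lambda=4\pi(\gamma+\gamma').
\]
This weight is admissible, with exponent $\gamma$ at $0$ and $\gamma'$ at $\infty$. The set $\Sigma^+$ consists of $k$ discs, or is an annulus if $k=0$. In both cases $\chi(\Sigma^+)=k$.

Suppose that $v$ solves $-\Delta_gv=We^v-\lambda/4\pi$. Then $w=v-(\gamma+\gamma')\log(1+|z|^2)+2\gamma t$ solves $-\Delta w=4\omega e^w$ on the cylinder. Its gradient tends to $(2\gamma,0)$ as $t\to-\infty$ and to $(-2\gamma',0)$ as $t\to+\infty$. Since $H$ in \eqref{H} is constant, $\gamma=\gamma'$, which is false. So \ref{MF} has no solution.

Put $\Phi=L^kL_{\gamma,\omega}$ and $\nu=(\gamma+\gamma')/2$. By \eqref{prod2} and Lemma~\ref{first}, $Z$ agrees with $\Phi$ below the exponent $\gamma'$, and $\gamma'>\nu$. By Lemma~\ref{sum}, the coefficients of $\Phi$ with exponent less than $\nu$ add up to zero. This holds for every $\nu>\gamma$ outside $\N\cup(\gamma+\N)$, since $\gamma'$ is arbitrary.

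Consequently $\Phi$ has no terms beyond $x^\gamma$, and $\Phi(1)=0$. Below the exponent $\gamma$ it agrees with $L^k$, by Lemma~\ref{first}. These properties determine $\Phi$. For $k=0$ they give $\Phi=1-x^\gamma$. In particular $L=L_{1,1}=1-x$. For $k\ge1$ they give
\[
\Phi=\sum_{0\le j<\gamma}(-1)^j\binom kj(x^j-x^\gamma)=\sum_{j=0}^k(-1)^j\binom kjx^{\min\{j,\gamma\}} .\qedhere
\]
\end{proof}

\section{Conclusion of the proofs of the main results}\label{s6}

\begin{proof}[Proof of Theorem~\ref{T2}]
By the discussion around \eqref{gamma}, Theorem~\ref{T1} applies. A point $p_j\in\Gamma$ with $\alpha_j=-\frac12$ has $\gamma=1$, so it contributes no new value.

Let $p_j\in\Gamma$ have order $\alpha>-\frac12$. In the form \eqref{flat} the weight is $W_n=|z|^{2\alpha}\hat K_n$, where $\hat K_n\to\hat K$ in $C^1$ and $\hat K_n(0)=0$. After a rotation, $\nabla\hat K(0)=(b,0)$ with $b>0$. For small $|z|$ and large $n$,
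\[
\partial_1W_n=b|z|^{2\alpha}\big(1+2\alpha\cos^2\theta+o(1)\big)\ge c|z|^{2\alpha}.
\]
Here $W_n\in W^{1,1}\cap L^\infty$ and $u_n\in C^1$. So \eqref{poh2} holds for $X=(\phi,0)$, where $\phi$ is a cutoff equal to $1$ near $0$. Its right-hand side is bounded, as is $\int\rho_n\partial_1\phi$, by Proposition~\ref{local}. Hence $\int\phi|z|^{2\alpha}e^{u_n}\le C$. It follows that $\int_{B_r}|\rho_n|\le Cr$, and $p_j\notin S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By \eqref{prod2} and Proposition~\ref{factors}, $Z$ is the series \eqref{Z}. Lemma~\ref{sum} gives the formula for $d_\lambda$.

To obtain \eqref{ZK}, note that each $p_j$ with $K(p_j)>0$ lowers $\chi(\Sigma^+)$ by one and has $\Phi=1-x^{\gamma_j}$. Each $p_j\in\Gamma$ has $k=1$ and $\Phi=1-x^{\min\{1,\,3/2+\alpha_j\}}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Suppose that the zero-mean solutions are uniformly bounded for $\lambda$ near $8\pi\mu$. Testing \ref{MF} with a cutoff supported in $\Sigma^+$ bounds $\int We^u$ away from zero. So the solutions form a compact set, the degree does not jump, and $b_\mu=0$.

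In case (a), the coefficient of $x^{3/2+\alpha_1}$ in \eqref{ZK} is $-1$. In case (b), the coefficient at $n+\sum_{j\in J}\gamma_j$ is
\[
(-1)^{|J|}\binom{n+|I|-\chi(\{K>0\})-1}{n}\neq0 .
\]
In case (c), $\Phi=1-3x+3x^2-x^{5/2}$, so $b_{5/2}=-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P}]
(a) Take an isothermal chart $\{|z|<2\}$ whose closure is not all of $\Sigma$. Put $a_n=4^{-n}$ and $\delta_n=e^{-1/a_n}$ for $n\geq1$. Let $\zeta$ be a cutoff equal to $1$ on $B_{1/4}$ and supported in $B_{1/2}$. In the chart define
\[
e^{2\varphi}K=\hat K=\sum_n\delta_n\,\zeta(z/a_n-1).
\]
This function is smooth and vanishes to infinite order at $0$. Extend $K$ smoothly so that it takes both signs outside the closure of the chart. Let $\phi$ be a cutoff supported in the chart and equal to $1$ on $B_1$, and let $v$ be smooth and zero on the chart. Put
\[
u_n=v-2\phi\log\big(\delta_n/8+|z-a_n|^2\big),\qquad f_n=Ke^{u_n}+\Delta_gu_n .
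\]
In $B_1$ we have $-\Delta u_n=\delta_ne^{u_n}$, so $f_n=e^{-2\varphi}(\hat K-\delta_n)e^{u_n}$. This vanishes for $|z-a_n|\le a_n/4$. Elsewhere $|z-a_n|\ge\frac15\max\{a_n,|z|\}$. Since $\hat K$ is flat at $0$ and $\delta_n$ decays faster than any power of $a_n$, the sequence $f_n$ converges in $C^\infty$. Moreover $u_n(a_n)\to+\infty$ and
\[
\int_\Sigma Ke^{u_n}\to8\pi+\int_\Sigma Ke^{v}|z|^{-4\phi}.
\]
The last integral takes every real value as $v$ varies.

(b) Let $\chi=\chi(\{K>0\})$. For small $\tau>0$, the series \eqref{ZK} of $K+\tau$ is $(1-x)^{\chi-1}(1-x^{1+\alpha})$. For small $\tau<0$ it is $(1-x)^\chi$. Their difference is $(1-x)^{\chi-1}(x-x^{1+\alpha})$. So the given $\lambda$ is noncritical in both cases, and the two degrees differ by $\pm1$. If the solutions were uniformly bounded for $|\tau|\le\tau_0$, they would form a compact set, as in the previous proof, and the degrees would agree. Since $\tau_0>0$ is arbitrary, the claim follows.
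\end{proof}

\end{document}
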